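\documentclass[a4paper,11pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Pm}{\mathcal{P}}
\newcommand{\OO}{\Omega}
\newcommand{\Tb}{\overline{\Theta}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\dd}[2]{\frac{\partial #1}{\partial #2}}

\begin{document}
\title{Wirtinger operators of minimal order\\ for functions of several quaternionic variables}
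\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Perotti realized the slice partial derivatives in $n$ quaternionic variables by differential operators of orders $1,\ldots,n$. We construct Wirtinger operators of order at most two for every $n$, and show that this is optimal. The new operators commute on all smooth functions, slice or not. Together with $2n$ further equations of the second order, they characterize local slice-regularity among all continuous functions on any open set. On an axially symmetric domain the further equations can be dropped exactly when each variable takes a real value somewhere in the domain. We also compute the minimal order for variables in $\R^{d+1}$, for every $d\ge2$. It is bounded independently of the number of variables if and only if $d$ is odd. For the octonions the best bound is four.
\medskip

\noindent\emph{2020 MSC:} Primary 30G35; Secondary 32A30, 32W50, 15A66.
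\medskip

\noindent\emph{Keywords:} Wirtinger operators, Quaternions, Slice-regular functions, Clifford algebras.
\end{abstract}

\section{Introduction}

The purpose of this paper is to find the minimal order of the \emph{Wirtinger operators} in several quaternionic variables $x_1,\ldots,x_n$. These are linear differential operators that act on ordered polynomials
\begin{equation}\label{eq:poly}
\textstyle\sum_{\ell,h}x_1^{\ell_1}\overline x_1^{h_1}\cdots x_n^{\ell_n}\overline x_n^{h_n}a_{\ell,h}
\end{equation}
by the rules that $\partial/\partial z_m$ and $\partial/\partial\overline z_m$ follow on complex polynomials. Their natural setting is the theory of slice-regular functions, founded by Gentili and Struppa \cite{GS} and developed in several variables by Ghiloni and Perotti \cite{GP}. There the \emph{slice partial derivatives} $\partial/\partial x_m$ and $\partial/\partial x_m^c$ are defined through an auxiliary stem function. The problem is to compute them by differentiating the function itself.

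In one variable, operators of the first order suffice \cite{GPglobal} (see also \cite{CGS}). In several variables the problem was solved by Perotti \cite{P}, by means of an Almansi-type decomposition which extends the one of Binosi \cite{B}. His operators $\theta_m,\overline\theta_m$ have order $m$ and are sums of $2^{m-1}$ terms. The main results of \cite[\S5]{P} state that, on slice functions of class $\mathcal C^n$, they coincide with the slice partial derivatives, commute, satisfy the Leibniz rule and detect slice-regularity. The higher order is attributed there to non-commutativity, and we know of no later work that lowers it.

We show that non-commutativity costs exactly one derivative, whatever the number of variables. Let $\mathbb E_{x_m}$ be the Euler operator in the three imaginary coordinates of $x_m$, and let $\overline\vartheta_{x_m}$ be the one-variable operator of \cite{GPglobal}. Then
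\begin{equation}\label{eq:intro}
\Tb_m=\overline\vartheta_{x_m}+\frac1{2|\IM(x_m)|^2}\sum_{h<m}\big\langle x_hx_m-x_mx_h,\nabla_{x_h}\big\rangle\,\mathbb E_{x_m}
\end{equation}
coincides with $\partial/\partial x_m^c$ on slice functions, and for $m\ge2$ no operator of the first order does. Moreover, the $\Tb_m$ and their companions $\Theta_m$ commute on \emph{all} smooth functions (Theorem~\ref{teo:main}).

Our second goal is to remove the hypothesis of sliceness. In one variable there are sliceness criteria based on spherical Dirac operators \cite{G,P} and on Dunkl operators \cite{BDL,BP}. In $n$ variables, local slice-regularity is characterized in \cite[\S6]{P} by more than $2^n$ equations of order up to $n+1$. We characterize it, among continuous functions, by $3n$ equations of order at most two (Theorem~\ref{teo:local}). We also determine the axially symmetric domains on which the equations $\Tb_mf=0$ alone suffice (Theorem~\ref{teo:kernel}). For $n=1$ the sufficiency goes back to \cite[Theorem 2.4]{GPglobal}, and a remark in \cite[\S5]{P} asserts it for the $\overline\theta_m$ on domains that meet $\R^n$.

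Finally, we compute the minimal order for every $m$ and for variables of every dimension (Theorem~\ref{teo:order}). This covers the octonions, the paravectors of Clifford algebras and all hypercomplex subspaces in the sense of \cite{PCR}. From the third variable on, operators of order two with continuous coefficients exist only in dimension four (Proposition~\ref{pro:four}).

Some of our tools are borrowed from other subjects. Intermediate Casimir operators are classical in the coupling of angular momenta, and the operators $T_m$ below commute for the same reason as the bending flows of Kapovich and Millson \cite{KM}. The generating function in Section~\ref{sec:lower} is the usual one behind Wick's theorem.

The paper is organized as follows. Section~\ref{sec:pre} fixes the notation. Section~\ref{sec:W} constructs the operators, and Section~\ref{sec:local} contains the characterizations of slice-regularity. Section~\ref{sec:general} treats arbitrary dimension.

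\section{Preliminaries}\label{sec:pre}

We follow \cite{GP,P}. Let $\s$ be the unit sphere of $\IM\HH$ and let $\Pm(n)$ be the set of subsets of $\{1,\ldots,n\}$. Write
\[
x_h=\alpha_h+\beta_hJ_h,\qquad z_h=\alpha_h+i\beta_h,\qquad \beta_h\ge0,\quad J_h\in\s .
\]
Let $\R_\bullet$ be the set where at least one $x_h$ is real. On $\HH^n\setminus\R_\bullet$ we use $(z,J)$ as coordinates, and we write $f(z,J)$ for $f(x)$. For $K\in\Pm(n)$, $J_K$ is the product of the $J_h$, $h\in K$, in increasing order.

Let $D\subseteq\C^n$ be open and invariant under the conjugation of each coordinate. Let $D^+$ and $D^\ge$ be the parts of $D$ where all $\beta_h$ are positive, respectively non-negative. The points with $z\in D^\ge$ and $J\in\s^n$ form the \emph{axially symmetric} open set $\OO_D$. A \emph{stem function} is a family $F=(F_K)_{K\in\Pm(n)}$ of maps $D\to\HH$, with $F_K$ odd in $\beta_h$ for $h\in K$ and even in $\beta_h$ for $h\notin K$. It induces the \emph{slice function}
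\[
f=\I(F),\qquad f(z,J)=\textstyle\sum_KJ_KF_K(z).
\]
Polynomial stem functions induce the \emph{slice polynomials}, which are the functions \eqref{eq:poly}. We write $\mathcal S^1(\OO_D)$ for the space of slice functions with $F$ of class $\mathcal C^1$.

The complex structure $\J_m$ is given by $(\J_mF)_K=F_{K\setminus\{m\}}$ if $m\in K$ and $(\J_mF)_K=-F_{K\cup\{m\}}$ otherwise. Set $\overline\partial_m=\frac12(\partial_{\alpha_m}+\J_m\partial_{\beta_m})$. The slice partial derivatives are $\partial f/\partial x_m^c=\I(\overline\partial_mF)$ and $\partial f/\partial x_m=\partial_{\alpha_m}f-\partial f/\partial x_m^c$. Since $J_m^2=-1$,
\begin{equation}\label{eq:spd}
\dd f{x_m^c}=\frac12\Big(\partial_{\alpha_m}f+\sum_KJ_{K\cap[1,m-1]}\,J_m\,J_{K\cap[m,n]}\,\partial_{\beta_m}F_K\Big).
\end{equation}
These derivatives satisfy the Leibniz rule for the slice product $\I(F)\cdot\I(G)=\I(FG)$, where $FG$ is computed in $\HH\otimes\C^{\otimes n}$ \cite[Proposition 3.25]{GP}. A function $f\in\mathcal S^1(\OO_D)$ is \emph{slice-regular} if $\overline\partial_mF=0$ for all $m$.

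Let $\V_n$ be the space of functions $\sum_KJ_Ka_K$ on $\s^n$ with constant coefficients $a_K\in\HH$. By real analyticity and parity in each $J_h$, the $a_K$ are determined by the restriction of the function to any non-empty open set. Differential equations for continuous functions are understood in the sense of distributions.

\section{Wirtinger operators of the second order}\label{sec:W}

For $0\le m\le n$, the group of unit quaternions acts on functions by
\[
(\rho_m(q)f)(x)=q\,f(q^{-1}x_1q,\ldots,q^{-1}x_mq,x_{m+1},\ldots,x_n).
\]
For $v\in\IM\HH$, let $L_h(v)$ be the derivative in the variable $x_h$ along the vector field $[x_h,v]=x_hv-vx_h$. These fields involve only $J_h$, and they span the tangent planes of $\s$. The infinitesimal generators of $\rho_m$ are
\[
R_m(v)=v+\textstyle\sum_{h\le m}L_h(v),
\]
where $v$ acts by left multiplication. In particular $[R_m(u),R_m(v)]=R_m([u,v])$.

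\begin{definition}
Let $(e_1,e_2,e_3)=(i,j,k)$. On $\HH^n\setminus\R_\bullet$, for $1\le m\le n$, we set
\begin{gather*}
T_m=R_{m-1}(J_m):=\textstyle\sum_{\ell=1}^3\langle J_m,e_\ell\rangle R_{m-1}(e_\ell),\\
\Theta_m=\tfrac12(\partial_{\alpha_m}-T_m\partial_{\beta_m}),\qquad
\Tb_m=\tfrac12(\partial_{\alpha_m}+T_m\partial_{\beta_m}).
\end{gather*}
\end{definition}

The operators $\Theta_m,\Tb_m$ have real analytic coefficients. Their order is one for $m=1$ and two for $m\ge2$. Formula \eqref{eq:intro} follows from $\mathbb E_{x_m}=\beta_m\partial_{\beta_m}$ and $\overline\vartheta_{x_m}=\frac12(\partial_{\alpha_m}+J_m\partial_{\beta_m})$. The construction rests on the fact that a single derivative inserts a quaternion at any place of an ordered product.

\begin{lemma}\label{lem:insert}
Let $v\in\IM\HH$.
\begin{itemize}
\item[(i)] If $H\in\Pm(m)$ and $w$ does not depend on $J_1,\ldots,J_m$, then $R_m(v)(J_Hw)=J_H\,v\,w$.
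\item[(ii)] If $1\le l\le m$, then $R_m(v)$ commutes with $T_l$.
\end{itemize}
\end{lemma}
\begin{proof}
The map $a\mapsto[a,v]$ is a derivation, so $\sum_{h\le m}L_h(v)J_H=J_Hv-vJ_H$. This gives (i). For (ii), write $R_m(v)=R_{l-1}(v)+L_l(v)+\sum_{l<h\le m}L_h(v)$. The commutators of these three terms with $T_l$ are $R_{l-1}([v,J_l])$, $R_{l-1}([J_l,v])$ and $0$, and their sum vanishes.
\end{proof}

\begin{theorem}\label{teo:main}
\begin{itemize}
\item[(i)] For every $f\in\mathcal S^1(\OO_D)$ and every $m$,
\[
\Theta_mf=\dd f{x_m}\quad\text{and}\quad\Tb_mf=\dd f{x_m^c}\quad\text{on }\OO_D\setminus\R_\bullet .
\]
In particular, $\Theta_m$ and $\Tb_m$ satisfy the Leibniz rule for the slice product.
\item[(ii)] The $2n$ operators $\Theta_1,\ldots,\Theta_n,\Tb_1,\ldots,\Tb_n$ commute on all smooth functions on any open subset of $\HH^n\setminus\R_\bullet$.
\item[(iii)] Let $m\ge2$. No $\R$-linear differential operator of order at most one coincides with $\partial/\partial x_m$, or with $\partial/\partial x_m^c$, on all slice polynomials over a non-empty open set.
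\end{itemize}
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:insert}(i), $T_m$ inserts $J_m$ after $J_{K\cap[1,m-1]}$ in each term of $\partial_{\beta_m}f$. Comparison with \eqref{eq:spd} proves (i).

If $l<m$, then $T_l$ commutes with $R_{m-1}(e_\ell)$ by Lemma~\ref{lem:insert}(ii). It also commutes with the real functions $\langle J_m,e_\ell\rangle$, hence with $T_m$. The $T_m$ involve only the coordinates $J$, so they commute with all $\partial_{\alpha_h}$ and $\partial_{\beta_h}$. This proves (ii).

Every non-empty open set contains a point $y\notin\R_\bullet$ with $[y_1,y_m]\ne0$. The slice polynomial
\[
f(x)=\big(|\IM(x_m)|^2-|\IM(y_m)|^2\big)\big(\IM(x_1)-\IM(y_1)\big)
\]
vanishes at $y$ together with its first derivatives. However, \eqref{eq:spd} gives $\dd f{x_m^c}(y)=-\dd f{x_m}(y)=[y_1,y_m]\ne0$. This proves (iii).
\end{proof}

\section{Locally slice and locally slice-regular functions}\label{sec:local}

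\subsection{A system of the second order}

A function on an open set $U\subseteq\HH^n$ is \emph{locally slice} if, near each point, it is the restriction of $\I(F)$ for a continuous stem function $F$. It is \emph{locally slice-regular} if $\I(F)$ can be taken slice-regular. Up to smoothness assumptions, this is how the local extension theorems of \cite[\S4 and \S6]{P} describe the local classes introduced there. Consider the system
\begin{equation}\label{eq:system}
R_m(i)^2f=-f,\qquad R_m(j)^2f=-f\qquad(m=1,\ldots,n).
\end{equation}
It involves only the coordinates $J$. By Lemma~\ref{lem:insert}(i), every element of $\V_n$ is a solution.

\begin{lemma}\label{lem:sl2}
Let $R$ be a representation of the Lie algebra $\IM\HH$ on a real vector space, extended linearly to $\HH$ by $R(1)=\mathrm{id}$. If $R(i)^2g=R(j)^2g=-g$, then $R(u)R(v)g=R(uv)g$ for all $u,v\in\HH$.
\end{lemma}
\begin{proof}
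Let $X,Y,Z$ be $R(i),R(j),R(k)$. Complexify the space with an imaginary unit $\imath$ and set $E_\pm=Y\mp\imath Z$, so that $[X,E_\pm]=\pm2\imath E_\pm$. Write $g=g_++g_-$ with $Xg_\pm=\pm\imath g_\pm$. We have
\[
-4g=4Y^2g=E_+^2g_++E_+^2g_-+E_-^2g_++E_-^2g_-+(E_+E_-+E_-E_+)g .
\]
The first four terms on the right lie in the eigenspaces of $X$ for $5\imath,3\imath,-3\imath,-5\imath$. The last term and $g$ lie in the sum of the eigenspaces for $\pm\imath$. Hence $E_\pm^2g=0$, which means that $Z^2g=Y^2g=-g$ and $(YZ+ZY)g=0$. The hypothesis now holds after any cyclic permutation of $i,j,k$, so the other two anticommutators also annihilate $g$. Together with $[R(u),R(v)]=R([u,v])$, this gives the claim.
\end{proof}

\begin{lemma}\label{lem:spheres}
Let $C=C_1\times\cdots\times C_n$, where each $C_h\subseteq\s$ is non-empty, open and connected. Every continuous solution $g:C\to\HH$ of \eqref{eq:system} is the restriction of an element of $\V_n$.
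\end{lemma}
\begin{proof}
Let $n=1$, and consider the distributions $g_v=R_1(v)g$ for $v\in\HH$. Lemma~\ref{lem:sl2} gives
\begin{equation}\label{eq:total}
L_1(u)g_v=g_{uv}-u\,g_v\qquad(u\in\IM\HH).
\end{equation}
Thus every first derivative of $(g_1,g_i,g_j,g_k)$ is a linear function of this vector, with smooth coefficients. By bootstrapping in local Sobolev spaces, the vector is smooth. By integration along paths, it is determined by its value at one point $I\in C$. Since $L_1(I)$ vanishes at $I$, \eqref{eq:total} gives $g_{Iv}(I)=Ig_v(I)$. So $v\mapsto g_v(I)$ is a complex linear endomorphism of $\HH\simeq\C^2$, and the solution space has real dimension at most $8$. It contains $\V_1$, which has dimension $8$.

Let $n>1$. The equations with $m=1$ have no derivatives in $J_2,\ldots,J_n$. Since $g$ is continuous, they hold for each fixed value of these variables. Therefore $g=a+J_1b$, with $a,b$ continuous functions of $J_2,\ldots,J_n$. Set $R'_m(v)=v+\sum_{2\le h\le m}L_h(v)$. For all distributions $a,b$ in these variables,
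\[
R_m(v)(a+J_1b)=R'_m(v)a+J_1R'_m(v)b .
\]
Hence $a$ and $b$ solve \eqref{eq:system} in $n-1$ variables, and induction concludes the proof.
\end{proof}

\begin{lemma}\label{lem:stem}
Let $C$ be as above, and let $f$ be continuous on the set of points of $\HH^n$ given by $(z,J)\in D^\ge\times C$. Assume that $f(z,\cdot)\in\V_n|_C$ for every $z\in D^+$. Then $f$ is the restriction of $\I(F)$ for a continuous stem function $F$ on $D$. If also $\Tb_mf=0$ on $D^+\times C$ for all $m$, then $\I(F)$ is slice-regular.
\end{lemma}
\begin{proof}
Write $f(z,J)=\sum_KJ_KF_K(z)$ for $z\in D^+$. The coefficients of an element of $\V_n$ are fixed linear functions of its values at finitely many points of $C$. So the $F_K$ extend continuously to $D^\ge$, and the formula persists there. If $\beta_h=0$, then $f(z,\cdot)$ does not depend on $J_h$, whence $F_K(z)=0$ for $K\ni h$. The $F_K$ therefore extend by parity to a continuous stem function on $D$.

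As in Theorem~\ref{teo:main}, $\Tb_mf=\sum_KJ_K(\overline\partial_mF)_K$ as distributions. If this vanishes, then $\overline\partial_mF=0$ on $D^+$, and by parity wherever no coordinate is real. Fix non-real values of the $z_h$, $h\ne m$. Then $F$ is $\J_m$-holomorphic in $z_m$, by Weyl's lemma off the real axis and by Morera's theorem across it. By continuity the same holds for all values of the $z_h$. Thus $F$ is continuous and separately harmonic, hence harmonic and smooth, and $\overline\partial_mF=0$ on $D$.
\end{proof}

\begin{theorem}\label{teo:local}
Let $U\subseteq\HH^n$ be any open set and let $f:U\to\HH$ be continuous.
\begin{itemize}
\item[(i)] $f$ is locally slice if and only if it solves \eqref{eq:system} on $U\setminus\R_\bullet$.
\item[(ii)] $f$ is locally slice-regular if and only if it solves \eqref{eq:system} and $\Tb_1f=\cdots=\Tb_nf=0$ on $U\setminus\R_\bullet$.
\end{itemize}
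\end{theorem}
\begin{proof}
Necessity follows from Lemma~\ref{lem:insert} and Theorem~\ref{teo:main}. Conversely, let $y\in U$. If $y_h$ is real, let $D_h$ be a small disc centred at $y_h$ and let $C_h=\s$. If $y_h=a+bI$ with $b>0$, let $D_h$ be the union of two small conjugate discs centred at $a\pm ib$, and let $C_h$ be a small cap around $I$. With $D=\prod D_h$ and $C=\prod C_h$, the points given by $D^\ge\times C$ form a neighbourhood of $y$ in $U$. By continuity, $f(z,\cdot)$ solves \eqref{eq:system} on $C$ for each $z\in D^+$. Now apply Lemmas~\ref{lem:spheres} and~\ref{lem:stem}.
\end{proof}

\begin{remark}
No system of the first order, even a nonlinear one, characterizes either class. Give $\s$ the complex structure $u\mapsto Ju$, and let $\varphi$ be a holomorphic function on a cap, with values in $\R+i\R$. Since $J(1-Ji)=(1-Ji)i$, the function $g(J)=(1-Ji)\varphi(J)$ satisfies $dg(Ju)=J\,dg(u)$. Hence at each point $g(J_1)$ has the same $1$-jet as some slice-regular function $a+J_1b$. These $g$ are real analytic and form a space of infinite dimension, so they are not all locally slice.
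\end{remark}

\subsection{The common kernel on axially symmetric domains}

\begin{theorem}\label{teo:kernel}
Let $\OO=\OO_D$ be non-empty and connected. The following are equivalent.
\begin{itemize}
\item[(a)] Every continuous $f:\OO\to\HH$ with $\Tb_1f=\cdots=\Tb_nf=0$ on $\OO\setminus\R_\bullet$ is slice-regular.
\item[(b)] For each $m$, $\OO$ contains a point whose $m$-th coordinate is real.
\end{itemize}
\end{theorem}
\begin{proof}
If (b) fails for $m$, then $\langle J_m,i\rangle^2$ is a continuous solution on $\OO$. It is non-constant on $\s^n$ and even in every $J_h$, so it is not a slice function.

Assume (b). On $L^2(\s^n,\HH)\otimes_\R\C$ consider the Casimir operators
\[
Q_m=-R_m(i)^2-R_m(j)^2-R_m(k)^2\qquad(0\le m\le n),
\]
so that $Q_0=3$. For $l\ge m$, $Q_m$ commutes with $R_l(v)=R_m(v)+\sum_{m<h\le l}L_h(v)$. Hence it commutes with $Q_l$ and $T_l$ for $l>m$. It commutes with $T_l$ for $l\le m$ by Lemma~\ref{lem:insert}(ii). The $\rho_m$ are unitary, so the $Q_m$ are symmetric and the $T_m$ are skew-symmetric. The vector fields $\sum_{h\le m}L_h(v)$ span the tangent spaces of $\s^n$, so $Q_1+\cdots+Q_n$ is elliptic. Diagonalizing on its finite-dimensional eigenspaces, we get an orthonormal basis of smooth functions $\psi$ with
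\[
Q_m\psi=\mu_m\psi,\qquad T_m\psi=\imath\kappa_m\psi\qquad\text{for all }m .
\]
For fixed $J_m$ we have $\exp(\pi T_m)=\rho_{m-1}(e^{\pi J_m})=-\mathrm{id}$. Thus each $\kappa_m$ is an odd integer, and in particular it is not zero.

Let $f$ be as in (a), and set $c(z)=\langle f(z,\cdot),\psi\rangle_{L^2}$. This function is continuous on $D^\ge$ and satisfies $(\partial_{\alpha_m}+\imath\kappa_m\partial_{\beta_m})c=0$ on $D^+$ for all $m$. It is therefore holomorphic on $D^+$ in the variables $\alpha_m+\imath\beta_m/\kappa_m$. Moreover $D^+$ is connected, because it is the image of $\OO\setminus\R_\bullet$ and $\R_\bullet$ is a finite union of subspaces of codimension three.

Suppose that $\mu_m\ne\mu_{m-1}$ for some $m\ge1$. When $\beta_m=0$, the function $f(z,\cdot)$ does not depend on $J_m$. It is then annihilated by $Q_m-Q_{m-1}$, and $c(z)=0$. By (b), the open set $D$ contains a point with $\beta_m=0$ and $\beta_h>0$ for $h\ne m$. Schwarz reflection in the $m$-th variable shows that $c$ vanishes near this point. Hence $c\equiv0$.

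Consequently, only those $\psi$ with $\mu_1=\cdots=\mu_n=3$ occur in the expansion of $f(z,\cdot)$. On the irreducible representation of dimension $s+1$, the Casimir operator equals $s(s+2)$. So, for every $\rho_m$, such a $\psi$ lies in the isotypic component of the two-dimensional representation, where $R_m(i)^2=R_m(j)^2=-1$. Lemma~\ref{lem:spheres} gives $\psi\in\V_n\otimes\C$. Thus $f(z,\cdot)\in\V_n$, and Lemma~\ref{lem:stem} with $C=\s^n$ proves (a).
\end{proof}

\section{The minimal order for Clifford and octonionic variables}\label{sec:general}

Let $d\ge2$ and let $\R_d$ be the Clifford algebra of $\R^d$, with $uv+vu=-2\langle u,v\rangle$ and orthonormal generators $e_1,\ldots,e_d$. Put $\omega=e_1\cdots e_d$. Let $A\ne0$ be a finite-dimensional left $\R_d$-module, and let $\End(A)$ be the algebra of its $\R$-linear endomorphisms. From now on the variables range in $M=\R\oplus\R^d$, $\s$ is the unit sphere of $\R^d$, and functions take values in $A$. Slice functions and their slice partial derivatives are defined as in Section~\ref{sec:pre}, and \eqref{eq:spd} remains valid.

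This setting includes every hypercomplex subspace $M$ of a real alternative $*$-algebra $A$. Indeed, left multiplications by the imaginary elements of $M$ satisfy the Clifford relations \cite[\S2.1]{BP}, and the slice functions of \cite{GP} are defined by iterated left multiplications. The reduced quaternions, the quaternions and the octonions correspond to $d=2,3,7$.

\begin{definition}
A \emph{Wirtinger operator of index $m$} on an open set $U\subseteq M^n\setminus\R_\bullet$ is a linear differential operator that coincides on $U$ with $\partial/\partial x_m^c$ on all slice polynomials. Its coefficients are arbitrary functions $U\to\End(A)$.
\end{definition}

Since the two slice partial derivatives add up to $\partial_{\alpha_m}$, the results below apply equally to $\partial/\partial x_m$. Call a point of $M^n\setminus\R_\bullet$ \emph{generic} if any $\min(m,d)$ consecutive vectors among $J_1,\ldots,J_m$ are linearly independent. Generic points form a dense open set.

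\begin{theorem}\label{teo:order}
For $1\le m\le n$, let
\[
N(m,d)=\begin{cases}
1+\big\lfloor\frac{\min(m,d)}2\big\rfloor&\text{if $d$ is odd or $m<d$},\\[4pt]
\frac d2+\big\lfloor\frac{m-1}{d-1}\big\rfloor&\text{if $d$ is even and $m\ge d$}.
\end{cases}
\]
\begin{itemize}
\item[(i)] There is a Wirtinger operator of index $m$ and order $N(m,d)$ on $M^n\setminus\R_\bullet$, with coefficients that are smooth at generic points. If $d=2$, or if $d$ is odd and $m\ge d-1$, they can be taken real analytic on $M^n\setminus\R_\bullet$.
\item[(ii)] Every Wirtinger operator of index $m$ on a non-empty open set has order at least $N(m,d)$.
\end{itemize}
\end{theorem}

Testing on affine functions of $\alpha_m$ excludes order zero. This settles the case $m=1$, where $\frac12(\partial_{\alpha_1}+J_1\partial_{\beta_1})$ is a Wirtinger operator. In the proof we therefore set $p=m-1\ge1$. For $K\in\Pm(p)$, let $\epsilon_h=1$ if $h\in K$ and $\epsilon_h=0$ otherwise. An even element of $\R_d$ has \emph{weight at most $s$} if it is a real combination of products of $2s$ vectors.

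\subsection{Construction of the operators}

For a bivector $B$, the field $[J_h,B]$ is tangent to $\s$, and these fields span the tangent spaces. Define $L_h(B)$ and $R_h(B)$ as in Section~\ref{sec:W}. Extend $R_h$ linearly to the even subalgebra by $R_h(1)=\mathrm{id}$ and
\[
R_h(e_{i_1}\cdots e_{i_{2s}})=R_h(e_{i_1}e_{i_2})\cdots R_h(e_{i_{2s-1}}e_{i_{2s}})\qquad(i_1<\cdots<i_{2s}).
\]
If $c$ has weight at most $s$, then $R_h(c)$ has order at most $s$. The proof of Lemma~\ref{lem:insert}(i) shows that $R_h(c)(J_Hw)=J_H\,c\,w$ whenever $H\in\Pm(h)$ and $w$ does not depend on $J_1,\ldots,J_h$.

\begin{proof}[Proof of Theorem~\ref{teo:order}(i)]
Fix a point $y$, and let $I_1,\ldots,I_m$ be the values of $J_1,\ldots,J_m$ at $y$. For $h\le m$, choose a subspace $E_h\subseteq\R^d$ of odd dimension containing $I_h$. The product $\omega_h$ of an orthonormal basis of $E_h$ commutes with $I_h$. Put
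\[
c_h=\omega_h^{-1}\omega_{h+1}\quad(h<p),\qquad c_p=(\omega_p^{-1}\omega_m)(\omega_m^{-1}I_m).
\]
By telescoping, $\omega_1I_1^{\epsilon_1}c_1\cdots I_p^{\epsilon_p}c_p=I_KI_m$ for all $K\in\Pm(p)$. In view of \eqref{eq:spd}, the operator
\begin{equation}\label{eq:operator}
\tfrac12\big(\partial_{\alpha_m}+\omega_1R_1(c_1)\cdots R_p(c_p)\,\partial_{\beta_m}\big),
\end{equation}
with the $c_h$ held constant, computes $\partial/\partial x_m^c$ at $y$. Taking at each $y$ the coefficients of \eqref{eq:operator}, we get a Wirtinger operator. Its order is at most one more than the total weight of the $c_h$. The factor $\omega_m^{-1}I_m$ has weight at most $(\dim E_m-1)/2$.

If $d$ is odd or $m<d$, use for all $h$ the same subspace, of dimension $2\lfloor\min(m,d)/2\rfloor+1$, with the same basis. The total weight is at most $\lfloor\min(m,d)/2\rfloor$.

If $d$ is even and $m\ge d$, split $\{1,\ldots,m\}$ into $1+\lfloor\frac{m-1}{d-1}\rfloor$ blocks of at most $d-1$ consecutive indices, and use one hyperplane for each block. Then $\omega_h^{-1}\omega_{h+1}$ is, up to sign, the product of the two unit normals. It is real inside a block, and has weight at most one between two blocks. The total weight is at most $\frac{d-2}2+\lfloor\frac{m-1}{d-1}\rfloor$.

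Near a generic point the $\omega_h$ can be chosen smoothly, and a partition of unity glues the resulting operators on the generic set. If $d=2$ we can take $\omega_h=I_h$. If $d$ is odd and $m\ge d-1$ we can take $\omega_h=\omega$. Both choices are real analytic everywhere.
\end{proof}

\subsection{The lower bound}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{teo:order}(ii)]
Let $P$ be a Wirtinger operator of index $m$ and order at most $r+1$. Let $y$ be a point of its domain, with units $I_1,\ldots,I_m$.

\emph{Step 1: an algebraic identity.}
Let $g=\sum_{K\in\Pm(p)}J_Ka_K$ and $f=(\beta_m-\beta_m(y))g$. Near $y$, $f$ is a sum of terms $J_K\big(\prod_{h\in K}\beta_h\big)\phi_K(\beta_1^2,\ldots,\beta_m^2)$ with $\phi_K$ smooth. Replacing the $\phi_K$ by Taylor polynomials gives a slice polynomial with the same $(r+1)$-jet at $y$. Hence \eqref{eq:spd} yields
\begin{equation}\label{eq:jet}
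2Pf(y)=\textstyle\sum_KI_KI_ma_K .
\end{equation}
The left side is a linear function of the $r$-jet of $g$ at $(I_1,\ldots,I_p)$. It is therefore obtained by applying to $g$ an $\End(A)$-combination of products of at most $r$ fields $L_h(B)$. Each such field replaces $J_h^{\epsilon_h}$ by $J_h^{\epsilon_h}B-BJ_h^{\epsilon_h}$. We get an identity in $\End(A)$,
\begin{equation}\label{eq:identity}
I_KI_m=\textstyle\sum_c\lambda_c\,I_1^{\epsilon_1}c_1\cdots I_p^{\epsilon_p}c_p\qquad\text{for all }K\in\Pm(p).
\end{equation}
Here $c=(c_1,\ldots,c_p)$ runs over finitely many tuples of even elements of total weight at most $r$, and $\lambda_c\in\End(A)$ does not depend on $K$.

\emph{Step 2: a generating function.}
Let $W=\R^d\oplus\R\xi_1\oplus\cdots\oplus\R\xi_p$, with the scalar product extended by zero, and let $\G$ be its Clifford algebra. The $\xi_h$ anticommute with all elements of $W$. Set
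\[
\Phi_h=(1+I_1\xi_1)\cdots(1+I_h\xi_h),\qquad\sigma_h(a)=\Phi_ha\Phi_h^{-1}\qquad(0\le h\le p).
\]
The element $1+I_l\xi_l$ has inverse $1-I_l\xi_l$. Conjugation by it fixes every $\xi_h$ and sends $u\in\R^d$ to $u+2\langle u,I_l\rangle\xi_l$. Hence
\begin{equation}\label{eq:sigma}
\sigma_h(u)=u+2\textstyle\sum_{l=1}^h\langle u,I_l\rangle\xi_l\qquad(u\in\R^d).
\end{equation}
Let $\xi^K$ be the product of the $\xi_h$, $h\in K$, in decreasing order. Since the $\xi_h$ commute with even elements,
\[
\textstyle\sum_KI_1^{\epsilon_1}c_1\cdots I_p^{\epsilon_p}c_p\,\xi^K=(1+I_1\xi_1)c_1\cdots(1+I_p\xi_p)c_p=\sigma_1(c_1)\cdots\sigma_p(c_p)\Phi_p .
\]
Moving $\omega$ across $I_K$ and moving $\omega I_m$ across $\xi^K$ produce the same sign $(-1)^{(d-1)|K|}$. Therefore $\sum_KI_KI_m\xi^K=\omega^{-1}\Phi_p\,\omega I_m$. Tensor \eqref{eq:identity} with $\xi^K\Phi_p^{-1}$ and sum over $K$. In $\End(A)\otimes_{\R_d}\G$ we obtain
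\begin{equation}\label{eq:tensor}
1\otimes\omega^{-1}\sigma_p(\omega I_m)=\textstyle\sum_c\lambda_c\otimes\sigma_1(c_1)\cdots\sigma_p(c_p).
\end{equation}

\emph{Step 3: an adapted basis.}
Now take $y$ generic. Extend $I_1,\ldots,I_m$ to a sequence indexed by $\mathbb Z$ in which any $d$ consecutive vectors are independent. Let $\nu_\ell$ be a unit vector orthogonal to $I_{\ell+1},\ldots,I_{\ell+d-1}$. Then $\langle\nu_\ell,I_\ell\rangle\ne0$. Put $Z_h=[h-d+1,h]$. The matrix $(\langle\nu_\ell,I_{\ell'}\rangle)_{\ell,\ell'\in Z_h}$ is triangular and invertible, so the $\nu_\ell$ with $\ell\in Z_h$ form a basis of $\R^d$. Define
\[
w_\ell=\nu_\ell\quad(1-d\le\ell\le0),\qquad w_\ell=\sigma_\ell(\nu_\ell)\quad(1\le\ell\le p).
\]
By \eqref{eq:sigma},
\begin{equation}\label{eq:window}
\sigma_h(\nu_\ell)=w_\ell\qquad\text{for }0\le h\le p\text{ and }\ell\in Z_h .
\end{equation}
For $\ell\ge1$, $w_\ell$ is a non-zero multiple of $\xi_\ell$ modulo $\R^d$ and $\xi_1,\ldots,\xi_{\ell-1}$. Thus the $w_\ell$ form a basis of $W$. It follows that the increasing products $w_S$, $S\in\Pm(p)$, form a basis of $\G$ as a left $\R_d$-module. We compare the coefficients of $w_{S_0}$ in \eqref{eq:tensor}, where
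\[
S_0=\{\ell\ge1:\ m-d+1\le\ell\le p\},\qquad|S_0|=\min(m,d)-1 .
\]

The vectors $\nu_{m-d+1},\ldots,\nu_p$ form a basis of $I_m^\perp$. Let $u_{m-d+1},\ldots,u_p$ be its Gram--Schmidt orthonormalization, so that $\omega I_m=\pm u_{m-d+1}\cdots u_p$. By \eqref{eq:window}, $\sigma_p(u_\ell)$ is a non-zero multiple of $w_\ell$ plus a combination of the $w_{\ell'}$ with $\ell'<\ell$, and it equals $u_\ell$ if $\ell\le0$. So the coefficient of $w_{S_0}$ on the left of \eqref{eq:tensor} is a non-zero multiple of $\omega^{-1}\prod_{\ell\le0}u_\ell$. This is invertible, hence non-zero in $\End(A)$.

Expand each $c_h$ in products of the $\nu_\ell$, $\ell\in Z_h$, and use \eqref{eq:window}. We conclude that $w_{S_0}$ has a non-zero coefficient in some word
\begin{equation}\label{eq:word}
(w_{a_1}w_{b_1})\cdots(w_{a_s}w_{b_s}),\qquad s\le r,\quad a_j,b_j\in Z_{h_j},\quad h_1\le\cdots\le h_s .
\end{equation}

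\emph{Step 4: counting.}
Sort this word by repeatedly applying to adjacent letters the relations $w_\ell^2=-1$ and $w_\ell w_{\ell'}=-w_{\ell'}w_\ell-2\langle w_\ell,w_{\ell'}\rangle$ for $\ell>\ell'$. Each resulting term arises by deleting some disjoint pairs of letters and ordering the others. Two letters that have been exchanged stay in strictly increasing order. Hence, in a deleted pair, the letter that comes first in \eqref{eq:word} has index at least that of the other.

Choose a term whose surviving positive indices are exactly those of $S_0$. Then $2r\ge|S_0|$, that is, $r\ge\lfloor\min(m,d)/2\rfloor$. This is the claim when $d$ is odd or $m<d$.

Let $d$ be even and $m\ge d$. Form a multigraph on the letters of \eqref{eq:word}, with one edge for each of the $s$ factors and one for each deleted pair. Surviving letters have degree one and the others have degree two. So the components are cycles and paths, and the ends of the paths are the surviving letters. Since $|S_0|=d-1$ is odd, some path joins a letter of index at most $0$ to a letter of index at least $m-d+1$. Let $t$ be the number of factors on this path.

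Suppose that a deleted pair consists of a letter $w_\ell$ of the $i$-th factor and a later letter $w_{\ell'}$ of the $j$-th factor. Then
\[
h_j-d+1\le\ell'\le\ell\le h_i\le h_j ,
\]
so $Z_{h_i}$ meets $Z_{h_j}$. The $t$ intervals attached to the path therefore have a connected union, which contains $[0,m-d+1]$. Each has length $d-1$, whence
\[
t\ge\Big\lceil\frac{m-d+1}{d-1}\Big\rceil=\Big\lfloor\frac{m-1}{d-1}\Big\rfloor .
\]
The other $d-2$ surviving letters with index in $S_0$ are ends of at least $(d-2)/2$ further paths, and each of these contains a factor. Thus $r\ge t+(d-2)/2\ge N(m,d)-1$.
\end{proof}

\subsection{Operators with continuous coefficients}

\begin{corollary}
Wirtinger operators with smooth coefficients on $M^n\setminus\R_\bullet$ and order bounded independently of $m$ and $n$ exist if and only if $d$ is odd. The best bound is then $(d+1)/2$, which is four for the octonions. For the reduced quaternions, the minimal order at index $m$ is $m$.
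\end{corollary}
\begin{proof}
For $d$ odd, \eqref{eq:operator} with $\omega_h=\omega$ has real analytic coefficients and order at most $(d+1)/2$ for every $m$. The rest follows from Theorem~\ref{teo:order}.
\end{proof}

The restriction to generic points in Theorem~\ref{teo:order}(i) cannot be dropped in general. Indeed $N(3,d)=2$ for all $d\ge3$, whereas the following holds.

\begin{proposition}\label{pro:four}
Let $m\ge3$. A Wirtinger operator of index $m$ and order two, with continuous coefficients on $M^n\setminus\R_\bullet$, exists if and only if $d=3$.
\end{proposition}
\begin{proof}
Existence for $d=3$ is part of Theorem~\ref{teo:order}. Conversely, apply \eqref{eq:jet} at points with $I_{m-1}=e_1$, $I_m=e_2$ and $I_{m-2}=I$ variable, the other coordinates being fixed. Take $g=(J_{m-1}-e_1)a$ and $g=J_{m-2}(J_{m-1}-e_1)a$, with $a\in A$. Both vanish identically for $J_{m-1}=e_1$, so only their derivatives in $J_{m-1}$ contribute. We get continuous functions $\lambda_2,\ldots,\lambda_d:\s\to\End(A)$ with
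\[
\textstyle\sum_{\ell\ge2}\lambda_\ell(I)\,e_\ell=2e_1e_2,\qquad\sum_{\ell\ge2}\lambda_\ell(I)\,Ie_\ell=2Ie_1e_2 .
\]
Multiply the first equation on the right by $I$ and add the second. This gives
\[
\textstyle\sum_{\ell\ge2}\langle I,e_\ell\rangle\lambda_\ell(I)=-(e_1e_2I+Ie_1e_2).
\]
Take $I=e_1\cos t+e_\ell\sin t$, divide by $\sin t$ and let $t\to0$. We find $\lambda_2(e_1)=0$ and $\lambda_\ell(e_1)=-2e_1e_2e_\ell$ for $\ell\ge3$. The first equation at $I=e_1$ now reads $2(d-2)e_1e_2=2e_1e_2$, so $d=3$.
\end{proof}

\begin{remark}
Theorem~\ref{teo:order} gives the minimal order with everywhere continuous coefficients when $d=2$, and when $d$ is odd and $m\ge d-1$. For the other pairs $(m,d)$ we do not determine that order in general.
\end{remark}

\begin{thebibliography}{99}

\bibitem{B} G.~Binosi, \emph{Almansi-type decomposition for slice regular functions of several quaternionic variables}, arXiv:2209.06072.

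\bibitem{BDL} G.~Binosi, H.~De Bie, P.~Lian, \emph{Dunkl approach to slice regular functions}, arXiv:2407.06811.

\bibitem{BP} G.~Binosi, A.~Perotti, \emph{Dunkl regularity over alternative $*$-algebras}, arXiv:2602.01907.

\bibitem{CGS} F.~Colombo, J.~O.~Gonz\'alez-Cervantes, I.~Sabadini, \emph{A nonconstant coefficients differential operator associated to slice monogenic functions}, Trans. Amer. Math. Soc. 365 (2013), 303--318.

\bibitem{GS} G.~Gentili, D.~C.~Struppa, \emph{A new theory of regular functions of a quaternionic variable}, Adv. Math. 216 (2007), 279--301.

\bibitem{G} R.~Ghiloni, \emph{Slice Fueter-regular functions}, arXiv:1911.06037.

\bibitem{GPglobal} R.~Ghiloni, A.~Perotti, \emph{Global differential equations for slice regular functions}, Math. Nachr. 287 (2014), 561--573.

\bibitem{GP} R.~Ghiloni, A.~Perotti, \emph{Slice regular functions in several variables}, Math. Z. 302 (2022), 295--351.

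\bibitem{KM} M.~Kapovich, J.~J.~Millson, \emph{The symplectic geometry of polygons in Euclidean space}, J. Differential Geom. 44 (1996), 479--513.

\bibitem{PCR} A.~Perotti, \emph{Cauchy-Riemann operators and local slice analysis over real alternative algebras}, arXiv:2201.09981.

\bibitem{P} A.~Perotti, \emph{Wirtinger operators for functions of several quaternionic variables}, Complex Anal. Oper. Theory 19 (2025); arXiv:2212.10868. Section numbers refer to the arXiv version.

\end{thebibliography}
\end{document}
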